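\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\complex}{\mathbf{C}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\\}
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{Optimal suppression of erroneous branches in parameter estimation\\
based on individual measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A statistician who estimates a $d$-dimensional state vector from $N$ copies
is wrong by more than infidelity $\eps$ in some branches of the final state.
With a collective measurement, the least possible squared norm of these
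branches is $(1-\eps)^{N}$ up to a polynomial factor.
For every $\eps$ below an absolute constant, we prove that measuring the
copies one at a time with feedback attains exactly this exponent if and only
if $d\le1/\eps$. Without feedback it is never attained.
Above the critical dimension, we determine the loss in the exponent up to a
factor $1+O(\eps)$. The loss is of order at most $\eps e^{-1/\eps}$ in every
dimension, and the method extends to infinite-dimensional systems.
\end{abstract}

\maketitle

\section{Introduction}

In the relative state formulation~\cite{Everett}, a measurement is a unitary
process that produces a superposition of all possible records.
Some of the records are misleading, and the theory tells us only how small
their total norm is. For repetitions of one projective measurement, the
branches whose relative frequencies violate Born's law have vanishing
norm~\cite{Hartle}.

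Tanaka~\cite{Tanaka} applied the type method to an indirect measurement model
and observed that this norm is exponentially small.
He introduced a statistician who counts the outcomes, estimates the absolute
values of the unknown coefficients, and then tests the estimate on further
copies. This leaves a quantitative question.
How small can the erroneous branches be made, if the statistician has to
determine the whole state vector and each copy is coupled with its own
apparatus?

If one apparatus may act on all $N$ copies together, the optimal measurement
is known~\cite{MassarPopescu,Hayashi98}.
Hayashi~\cite{Hayashi98} showed that the weight of the estimates with
infidelity above $\eps$ then decays with the exponent
\[
 \beta=-\log(1-\eps).
\]
Rate functions of collective measurements on mixed states were studied by
Keyl~\cite{Keyl} and recently by Grootveld \textit{et al.}~\cite{Grootveld}.
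Individual measurements are known to match the collective one in mean
infidelity to leading order in $1/N$~\cite{Hayashi98,GillMassar,Bagan}.
They also obey high-probability error bounds~\cite{Guta,Vargas}, and for
one-parameter families the exponent of adaptive schemes has been analyzed in
the limit of vanishing tolerance~\cite{Hayashi02}.
To our knowledge, their optimal exponent at a fixed tolerance has not been
determined in any dimension.

In the present paper, we prove the following for all sufficiently small
$\eps$.
\begin{enumerate}
\item Individual measurements with feedback attain $\beta$ exactly in every
dimension $d\le1/\eps$.
\item For $d>1/\eps$, no separable measurement attains $\beta$. The least
loss is given by an explicit formula, up to a factor $1+O(\eps)$.
\item Without feedback, $\beta$ is not attained in any dimension.
\end{enumerate}

The closest earlier work is again Hayashi~\cite{Hayashi98}.
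He considered repeating the optimal measurement on groups of $l$ copies,
bounded the exponent by $\sum_{i=1}^{l}\eps^i/i<\beta$, and concluded that
such schemes fall short of the collective one at a finite tolerance.
Our result differs in three respects.
First, we allow feedback, and find that single copies then outperform his
schemes for every $l$ when $d\le1/\eps$.
Second, our converse covers all separable measurements.
Third, our estimates are uniform in $d$, so that they carry over to the
infinite-dimensional case left open in Ref.~\cite{Tanaka}.

The paper is organized as follows.
In Section II, we describe the model, state the theorem, and construct the
measurement process. In Section III, we prove the converse and treat infinite
dimensions. Section IV is a summary.

\section{A way of determining the state vector based on feedback}

Let $\psi=\sum_{i=1}^{d}c_i\varphi_i$ be a unit vector in $\complex^d$, where
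both the absolute values and the relative phases of the $c_i$ are unknown.
We measure errors by the infidelity
$s(\psi,\chi)=1-|\braket{\psi}{\chi}|^2$.
Both $\sqrt s$ and the angle $\arcsin\sqrt s$ are metrics on rays.
Throughout,
\[
 m=d-1,\qquad \eps=\sin^2\theta\in(0,1),\qquad r=\tan\theta,\qquad
 \beta=\log(1+r^2),
\]
and $t_+=\max(t,0)$.

\subsection{Measurement process and main theorem}

After the apparatus and the statistician $F$ have interacted with the $N$
copies, the whole state is
\[
 \ket{\Psi_{out}}=\int U_\omega\ket{\psi}^{\otimes N}\otimes\ket{\omega}_F
 \,d\omega,\qquad
 M_\omega:=U_\omega^\dagger U_\omega,\qquad \int M_\omega\,d\omega=I.
\]
The record $\omega$ may be discrete or continuous, and it determines an
estimate $\hat\psi_\omega$.
The \textit{weight} of a set of records is the squared norm of the
corresponding part of $\ket{\Psi_{out}}$. Its density is
$L_\omega(\psi)=\langle\psi^{\otimes N}|M_\omega|\psi^{\otimes N}\rangle$.
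Weight is a normalized measure, so the inequalities of probability theory
apply to it without any measurement postulate. We write $\Ex_\psi$ for the
average with respect to it.

We distinguish four classes of processes, each contained in the next.
A process is \textit{fixed} if $\omega=(\omega_1,\dots,\omega_N)$ and
$M_\omega=\bigotimes_tM^{(t)}_{\omega_t}$, where the positive operator valued
measures (POVMs) $M^{(t)}$ are chosen in advance.
It is \textit{adaptive} if $M^{(t)}$ may depend on
$\omega_1,\dots,\omega_{t-1}$; this is a unitary coupling controlled by the
memory of $F$.
It is \textit{separable} if, after refining the record, each $M_\omega$ is a
tensor product of $N$ positive operators.
An arbitrary process is called \textit{collective}.

For each class, put
\[
 \mathcal{E}_N=\inf\ \sup_\psi
 \int_{s(\hat\psi_\omega,\psi)>\eps}L_\omega(\psi)\,d\omega ,
\]
where the infimum runs over the processes of that class and all estimators.
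An \textit{exponent} of the class is any limit point of
$-N^{-1}\log\mathcal{E}_N$ as $N\to\infty$ with $d$ and $\eps$ fixed. Define
\[
 \Delta=\Delta(d,\eps)
 =\eps\left(\frac{d\eps-1}{(d-1)\eps}\right)_+^{\,d-1}.
\]

\head{Theorem}
\textit{(i) There is an absolute constant $\eps_0>0$ with the following
property. For all $d\ge2$ and $\eps\le\eps_0$, every exponent $\beta'$ of the
adaptive class or of the separable class satisfies}
\begin{equation}
 \beta-(1+23\eps)\Delta\ \le\ \beta'\ \le\ \beta-(1-\eps)\Delta .
 \label{eq:main}
\end{equation}
\textit{In particular, $\beta'=\beta$ if and only if $d\le1/\eps$.}\\
\textit{(ii) For all $d\ge2$ and $\eps>1/d$, every exponent of the separable
class is smaller than $\beta$.}\\
\textit{(iii) For all $d\ge2$ and all $\eps$, every exponent of the fixed
class is smaller than $\beta$.}
\medskip

In this section, we prove the left inequality of (\ref{eq:main}) for the
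adaptive class. For this purpose we may assume $m\ge4$.
Indeed, a smaller space embeds in $\complex^5$, projecting the estimate back
and normalizing it does not increase the infidelity, and $\Delta=0$ for
$d\le5$ and $\eps\le1/5$.

\subsection{Measurement around a guess}

Let a unit vector $a$ be the current guess of $F$.
Let $\nu_a$ be the uniform probability measure on the sphere
$\{w\perp a:\|w\|^2=m\}$. Then
\begin{equation}
 \int\ketbra{a+w}{a+w}\,d\nu_a(w)=I. \label{eq:povm}
\end{equation}
This is a continuous version of the locally optimal measurements of
Refs.~\cite{GillMassar,Li}. The outcome $w$ has density
$p_\psi(w)=|\braket{\psi}{a+w}|^2$.
If $\psi$ is not orthogonal to $a$, then up to a phase
\begin{equation}
 \psi=\frac{a+z\xi}{\sqrt{1+z^2}},\qquad
 p_\psi(w)=\frac{|1+zx|^2}{1+z^2},\qquad x=\braket{\xi}{w},
 \label{eq:chart}
\end{equation}
where $\xi\perp a$ is a unit vector and $z\ge0$ is the tangent of the angle
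between $a$ and $\psi$.

Under $\nu_a$, the phase of $x$ is uniform and independent of $X=|x|^2$, and
\[
 \Pr(X>t)=(1-t/m)^{m-1}\quad(0\le t<m),\qquad \Ex X^i\le i!\,.
\]
Put
\[
 q(z)=\Bigl(1-\frac1{mz^2}\Bigr)_+,\qquad G(z)=z^2q(z)^m .
\]
Then $q(z)^m\le e^{-1/z^2}$ and $\Delta=\eps\,q(r)^m=G(r)/(1+r^2)$.
For $v\ge0$, direct integration gives
\begin{equation}
 \int_{1+v}^\infty\Pr(z^2X>t)\,dt
 =z^2\Bigl(q(z)-\frac{v}{mz^2}\Bigr)_+^m\le G(z)\,e^{-v/z^2}.
 \label{eq:tail}
\end{equation}
Thus the measure $\Pr(z^2X>t)\,dt$ on $t>1$ has mass $G(z)$.
After normalization, $t-1$ is stochastically smaller than an exponential
variable with mean $z^2$.

We first show that (\ref{eq:povm}) separates any two states at a rate
independent of the dimension. The proof is the usual fourth moment
argument (see, e.g., Ref.~\cite{MWW}).

\head{Lemma 1}
\textit{Let $m\ge4$ and $c_*=2^{-10}$. For all unit vectors $\psi$ and
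$\chi$,}
\[
 B:=\int\sqrt{p_\psi p_\chi}\,d\nu_a\le1-c_*\,s(\psi,\chi).
\]
\pf
Put $s=s(\psi,\chi)$, $Y=\ketbra{\psi}{\psi}-\ketbra{\chi}{\chi}$ and
$f=p_\psi-p_\chi$.
Let $Y_\perp$ be the compression of $Y$ to $a^\perp$, let $Y_1$ be the
projection of $Ya$ onto $a^\perp$, and let
$Y_0=\langle a|Y|a\rangle=-\Tr Y_\perp$. Then
\[
 f=2\re\braket{w}{Y_1}+\langle w|Y_\perp|w\rangle-\Tr Y_\perp,\qquad
 \Ex f^2=2\|Y_1\|^2+\frac{m\Tr Y_\perp^2-Y_0^2}{m+1}.
\]
The operator $Y_\perp$ has at most one positive and one negative eigenvalue,
so $Y_0^2\le\Tr Y_\perp^2$. Hence
\[
 \Ex f^2\ge\tfrac14\bigl(2\|Y_1\|^2+\Tr Y_\perp^2+Y_0^2\bigr)
 =\tfrac14\Tr Y^2=s/2 .
\]
The nonzero eigenvalues of $Y$ are $\pm\sqrt s$. If $\chi_\pm$ are the
eigenvectors, then $f^2\le s(p_{\chi_+}^2+p_{\chi_-}^2)$.
By the Schwarz inequality, the density $p$ of any unit vector satisfies
$\Ex p^3\le\Ex(1+X)^3\le16$.
H\"older's inequality therefore gives $\Ex[f^2(p_\psi+p_\chi)]\le64s$.
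Finally,
\[
 \frac{s^2}4\le(\Ex f^2)^2
 \le\Ex\bigl[(\sqrt{p_\psi}-\sqrt{p_\chi})^2\bigr]\,
    \Ex\bigl[f^2(\sqrt{p_\psi}+\sqrt{p_\chi})^2\bigr]
 \le(2-2B)\cdot128s .
\]
\epf

\subsection{Repetition with feedback}

For $|zx|<1$, the function $\log|1+zx|^2$ is the sum of the linear term
$2z\re x$ and of higher harmonics in the phase of $w$.
The higher harmonics can be inserted into the weights of the POVM
(\ref{eq:povm}) without affecting its completeness.
This allows $F$ to cancel them from the density of the record.
The required harmonics depend on the unknown $\psi$, but the exponential
weights algorithm of online learning~\cite{CBL} cancels them for all $\psi$
at once. This is the main idea of the construction.

For $u\in\complex$, put $\tilde u=u/\max(1,|u|^2)$. Then $|\tilde u|\le1$ and
\begin{equation}
 |1+u|^2=\max(1,|u|^2)\,|1+\tilde u|^2 . \label{eq:reflect}
\end{equation}

\head{Lemma 2}
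\textit{Let $m\ge4$ and $\eta>0$. For all sufficiently large $n$ and every
guess $a$, there are an adaptive process on $n$ copies with record
$(w_1,\dots,w_n)$, and a unit vector $b$ computed from the record, with the
following properties.}\\
\textit{(a) For every $\psi$,
$\ \Ex_\psi\exp[c_*n\,s(b,\psi)]\le e^{\eta n}$.}\\
\textit{(b) If $\psi$ has the form (\ref{eq:chart}) with $z\le1$, the density
of the record with respect to $\nu_a^{\otimes n}$ is at most}
\[
 e^{\eta n}\prod_{t=1}^n
 \frac{\max(1,|u_t|^2)\,e^{2\re\tilde u_t}}{1+z^2},\qquad
 u_t=z\braket{\xi}{w_t}.
\]
\pf
Choose $0<\rho<1$ with $\rho^{-1}e^{2(1-\rho)}\le e^{\eta/3}$, and put
\[
 h(u)=\log|1+\rho\tilde u|^2-2\rho\re\tilde u
 =-2\re\sum_{i\ge2}\frac{(-\rho\tilde u)^i}{i}.
\]
This function is bounded and continuous, and $h\le1$ because
$\log(1+t)\le t$. We have
$|1+\rho\tilde u|^2-\rho|1+\tilde u|^2=(1-\rho)(1-\rho|\tilde u|^2)\ge0$.
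Together with (\ref{eq:reflect}), this gives
\begin{equation}
 |1+u|^2e^{-h(u)}\le e^{\eta/3}\max(1,|u|^2)\,e^{2\re\tilde u}.
 \label{eq:cancel}
\end{equation}

Write $h_\zeta(w)=h(\braket{\zeta}{w})$.
Take a finite subset $\mathcal Z$ of the unit ball of $\complex^d$ that
contains $0$ and is so dense that each $h_\zeta$ with $\|\zeta\|\le1$ is
within $\eta/3$ of some $h_{\zeta'}$ with $\zeta'\in\mathcal Z$, uniformly on
$\|w\|^2=m$. Before the $t$-th measurement, $F$ computes
\[
 H_t=\sum_{\zeta\in\mathcal Z}\pi_t(\zeta)h_\zeta,\qquad
 \pi_t(\zeta)\propto\exp\Bigl[n^{-1/2}\sum_{t'<t}h_\zeta(w_{t'})\Bigr],
 \qquad\sum_\zeta\pi_t(\zeta)=1,
\]
and then measures
\[
 (1-H_t(w))\,\ketbra{a+w}{a+w}\,d\nu_a(w).
\]
This is positive because $h\le1$. It is also complete.
Indeed, under $w\to e^{i\alpha}w$, the operator $\ketbra{a+w}{a+w}$ contains
only the frequencies $0$ and $\pm1$, and $H_t$ contains none of them.

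By Hoeffding's lemma, the logarithm of the normalizing sum of $\pi_t$
increases in step $t$ by at most $n^{-1/2}H_t(w_t)+\|h\|_\infty^2/(2n)$.
Summing over $t$, we obtain for every record and every $\zeta\in\mathcal Z$
\begin{equation}
 \sum_tH_t(w_t)\ge\sum_th_\zeta(w_t)
 -\sqrt n\Bigl(\log|\mathcal Z|+\tfrac12\|h\|_\infty^2\Bigr)
 \ge\sum_th_\zeta(w_t)-\frac{\eta n}3 \label{eq:regret}
\end{equation}
when $n$ is large. The density of the record is
\[
 \prod_t(1-H_t(w_t))\,p_\psi(w_t)
 \le e^{-\sum_tH_t(w_t)}\prod_tp_\psi(w_t).
\]
Now (b) follows from (\ref{eq:cancel}) and from (\ref{eq:regret}) applied to
the element of $\mathcal Z$ that approximates $z\xi$.

Taking $\zeta=0$ instead, we see that the density is at most
$e^{\eta n/3}\prod_tp_\psi(w_t)$ for every $\psi$.
Put $\gamma=(\eta/3)^2$. Choose a finite set $\mathcal N$ of unit vectors
such that each $p_\psi$ is uniformly within $\gamma$ of some $p_\chi$ with
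$\chi\in\mathcal N$.
Let $b\in\mathcal N$ maximize $\prod_t(p_b(w_t)+\gamma)$.
If $b=\chi$, then $\prod_t(p_\chi(w_t)+\gamma)\ge\prod_tp_\psi(w_t)$.
By Lemma 1, the weight of $b=\chi$ is therefore at most
\[
 e^{\eta n/3}\Bigl(\int\sqrt{p_\psi(p_\chi+\gamma)}\,d\nu_a\Bigr)^n
 \le e^{\eta n/3}\bigl(1-c_*s(\psi,\chi)+\sqrt\gamma\bigr)^n
 \le e^{2\eta n/3-c_*n\,s(\psi,\chi)} .
\]
Summation over $\chi\in\mathcal N$ gives (a) for large $n$.
\epf

\head{Remark 2.1}
If $mz^2\le1$, then $|u_t|\le1$ for every outcome, and the bound (b) depends
on the record only through its mean. At $z=r$, this condition is
$d\le1/\eps$.

\subsection{Penalty function of a guess}

During the experiment, the guess may be farther from $\psi$ than the
tolerance. To follow it there, we use a penalty that equals $\log(1+z^2)$ for
$z\le r$ and grows more slowly beyond $r$, in the manner of Huber's
loss~\cite{Huber}. Set
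\[
 k=2^{12}=4/c_*,\qquad R=2^{13},\qquad \lambda=c_*/18,\qquad z_*=6Rr,
\]
\[
 \kappa(z)=z-(1-\lambda)(z-r)_+,\qquad
 W(z)=\int_0^z\frac{2\kappa(t)}{1+t^2}\,dt .
\]
We take $\eps_0$ so small that $z_*^2\le1/10$.

\head{Lemma 3}
\textit{If the absolute constant $\eps_0$ is small enough, then for all
$m\ge4$, $\eps\le\eps_0$ and $0\le z\le z_*$,}
\[
 \frac{e^{W(z)}}{1+z^2}\,Z\le e^{\ell},\qquad
 Z:=\Ex\bigl[\max(1,|u|^2)\,e^{2\re(\tilde u-\kappa(z)x)}\bigr],
\]
\textit{where $u=zx$, the average is over $\nu_a$, and
$\ell=(1+23\eps)\Delta$.}
\pf
The case $z=0$ is trivial. Put $v=(z-r)_+$ and
$\sigma=z-\kappa(z)=(1-\lambda)v$.
The symbol $o(1)$ denotes a quantity that tends to $0$ as $\eps\to0$,
uniformly in $m\ge4$ and $z\le z_*$.

We have
$\tilde u-\kappa x=\bigl[\sigma|x|-(|u|-|u|^{-1})_+\bigr]x/|x|$.
For real $t$, the average of $e^{2t\cos\alpha}$ over $\alpha$ is at most
$e^{t^2}$. Averaging over the phase of $x$, we get
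\[
 Z\le\Ex\bigl[e^{\sigma^2X}\Upsilon(z^2X)\bigr],\qquad
 \Upsilon(t)=\begin{cases}1&(t\le1),\\ t\,e^{(t-1)^2/t}&(t>1).\end{cases}
\]
For $t>1$, we have
$\Upsilon'(t)=(1+t-t^{-1})e^{(t-1)^2/t}\le e^{3(t-1)}$.
Put $\gamma=\sigma^2/z^2\le1$. The function $e^{\gamma t}(\Upsilon(t)-1)$
vanishes for $t\le1$, and its derivative for $t>1$ is at most
$e^\gamma e^{5(t-1)}\le(1+2\gamma)e^{5(t-1)}$.
By (\ref{eq:tail}), its mean at $t=z^2X$ is at most
$(1+2\gamma)G(z)/(1-5z^2)$.
Since $\Ex e^{\sigma^2X}\le(1-\sigma^2)^{-1}$, it follows that
\begin{equation}
 \log Z\le Z-1\le\frac{\sigma^2}{1-\sigma^2}
 +(1+10z^2)\bigl(G(z)+2\sigma^2e^{-1/z^2}\bigr). \label{eq:Z}
\end{equation}

Next we compare $G(z)$ with $G(r)$. For $m\ge4$ and $z\le z_*$,
\[
 0\le\frac{d}{dz}\sqrt{G}=q^{m/2}+z^{-2}q^{m/2-1}
 \le2z^{-2}e^{-1/(4z^2)}\le o(1)\,\eps .
\]
Hence $G(z)\le(\sqrt{G(r)}+o(1)\eps v)^2\le(1+\eps)G(r)+o(1)v^2$.
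Inserting this and $z^2\le2r^2+2v^2$ into (\ref{eq:Z}), and using
$G(r)=o(1)$, we obtain
\[
 \log Z\le\bigl((1-\lambda)^2+o(1)\bigr)v^2+(1+20r^2)(1+\eps)G(r).
\]
The last term equals $(1+22\eps+O(\eps^2))\Delta$, which is at most $\ell$
for small $\eps$. On the other hand,
\[
 \log(1+z^2)-W(z)=\int_0^z\frac{2(1-\lambda)(t-r)_+}{1+t^2}\,dt
 \ge\frac{(1-\lambda)v^2}{1+z_*^2}.
\]
The lemma follows because $z_*=o(1)$ and $(1-\lambda)^2<1-\lambda$.
\epf

\subsection{Testing and updating the guess}

We now describe the whole experiment.
Fix $\eta>0$, then a large integer $T$, and then an integer $J>kT$.
Put $n=\lfloor N/J\rfloor$, and call $n$ copies a \textit{block}.
The statistician keeps a guess $a$ and a counter $\tau$.
The counter works like the one in the majority vote algorithm of Boyer and
Moore~\cite{BoyerMoore}. There are two kinds of steps.
\begin{enumerate}
\item \textit{Restart.} $F$ applies Lemma 2 to $kTn$ copies, with an
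arbitrary guess, and sets $a:=b$ and $\tau:=2T$.
This is done at the beginning and whenever $\tau=T$.
\item \textit{Test.} Otherwise $F$ applies Lemma 2 to one block, with the
current guess $a$.
If $\sqrt{s(a,b)}>2Rr$, the test fails: $a$ is kept and $\tau$ decreases by
one. If not, the test is passed: $a$ is replaced by
\[
 a'=\frac{a+y/(\tau+1)}{\|a+y/(\tau+1)\|},\qquad y=\frac1n\sum_tw_t,
\]
and $\tau$ increases by one.
\end{enumerate}
When the next step no longer fits into the $J$ blocks, $F$ announces
$\hat\psi=a$.

Fix the true state $\psi$. Let $z\in[0,\infty]$ be the tangent of the angle
between $a$ and $\psi$, and put $V(a)=W(\min(z,z_*))$.
We have $\kappa(t)\le\min(t,r+\lambda t)$ for all $t\ge0$, and
$\kappa(t)\ge r$ for $t\ge r$. Therefore
\begin{align}
 &0\le V(a)\le2s(a,\psi),\qquad
 V(a)\le(12R+36\lambda R^2)r^2\le4c_*R^2r^2, \label{eq:V1}\\
 &V(a)\ge\beta\quad(z\ge r),\qquad
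 V(a)\ge(R-1)r^2\quad(z\ge Rr). \label{eq:V2}
\end{align}
Let $j$ be the number of blocks used so far, and let $D$ be the number of
failed tests since the last restart. Define
\[
 \Phi=j\beta+\tau\,(V(a)-\beta)+k\beta D .
\]
We claim that, for large $T$ and $n$, the increments in each step after the
first restart satisfy
\begin{equation}
 \Ex_\psi\bigl[e^{n\,\delta\Phi}\,\big|\,\text{earlier records}\bigr]
 \le e^{n(\ell+3\eta)\,\delta j}. \label{eq:super}
\end{equation}

Consider a restart. The counter has fallen from $2T$ to $T$, so $D\ge T$, and
$\Phi\ge j\beta+(k-1)T\beta$ before the step.
After the step, $\Phi=(j+kT)\beta+2T(V(b)-\beta)$, where $j$ is the earlier
count. By (\ref{eq:V1}),
\[
 \delta\Phi\le2TV(b)\le c_*kT\,s(b,\psi),
\]
and Lemma 2(a) gives (\ref{eq:super}).

Consider next a test. If it fails, then $\delta\Phi=(k+2)\beta-V(a)$.
For $z\ge Rr$ this is negative, by (\ref{eq:V2}) and $\beta\le r^2$.
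For $z<Rr$, the triangle inequality gives $s(b,\psi)>R^2r^2$, and we have
$k+2\le c_*R^2$. In both cases,
\begin{equation}
 \delta\Phi\le c_*\,s(b,\psi). \label{eq:easy}
\end{equation}
If the test is passed, then
\[
 \delta\Phi=V(a)+(\tau+1)\bigl(V(a')-V(a)\bigr).
\]
Suppose that $z\ge z_*$. Then $V(a)$ is the maximum of $V$, so
$\delta\Phi\le4c_*R^2r^2$.
Moreover $\sqrt{s(a,\psi)}\ge z_*/\sqrt2>4Rr$, so that
$\sqrt{s(b,\psi)}\ge2Rr$. Thus (\ref{eq:easy}) holds again.
By Lemma 2(a), the records satisfying (\ref{eq:easy}) contribute at most
$e^{\eta n}$ to the left side of (\ref{eq:super}).

It remains to treat a passed test with $z<z_*$.
Since $y\perp a$ and $\|y\|^2\le m$, the update changes
$\Lambda=-\log|\braket{\psi}{a}|^2=\log(1+z^2)$ by
\[
 -\frac{2z\re\braket{\xi}{y}}{\tau+1}+O(m/\tau^{2}).
\]
As a function of $\Lambda$, $W$ has the derivative $\kappa(z)/z$, which
equals $1$ for $z\le r$ and is Lipschitz.
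Also $V(a)=W(z)$, and $V(a')$ is at most the value of $W$ at the new guess.
Hence, if $T$ is large enough in terms of $d$, $\eps$ and $\eta$,
\[
 \delta\Phi\le W(z)-2\kappa(z)\re\braket{\xi}{y}+\eta .
\]
By Lemma 2(b) and Lemma 3, these records contribute at most
\[
 e^{2\eta n}\Bigl(\frac{e^{W(z)}Z}{1+z^2}\Bigr)^n\le e^{n(\ell+2\eta)} .
\]
Adding the two contributions proves (\ref{eq:super}).

Thus $\exp\{n[\Phi-(\ell+3\eta)j]\}$ is a supermartingale with a bounded
number of steps.
After the first restart, $\Phi\le kT\beta+c_*kT\,s(b,\psi)$, so its initial
mean is at most $e^{nkT\beta}$.
At the end we have $J-kT<j\le J$, and an erroneous estimate implies
$\Phi\ge j\beta$ by (\ref{eq:V2}).
Markov's inequality gives, uniformly in $\psi$,
\[
 \mathcal{E}_N\le\exp\bigl\{-n\bigl[J(\beta-\ell-3\eta)-2kT\beta\bigr]\bigr\}.
\]
Letting $N\to\infty$, then $J\to\infty$, and then $\eta\to0$, we obtain the
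left inequality of (\ref{eq:main}).

\subsection{Comparison with Tanaka's method}

The counting procedure of Ref.~\cite{Tanaka} is a fixed process, and it
determines only the numbers $|c_i|$. We do not claim a better rate for that
narrower task. To obtain the phases, one may count the outcomes of other
measurements, but part (iii) of the Theorem shows that no fixed choice is
optimal.

In the testing model of Ref.~\cite{Tanaka}, $F$ measures
$\ketbra{\hat\psi}{\hat\psi}$ on fresh copies.
A state at infidelity $\eps$ from $\hat\psi$ passes $N$ such tests with
weight $(1-\eps)^N$.
For $\eps\le\min(\eps_0,1/d)$, our process has the same exponent although it
starts without any candidate. On the exponential scale, finding the state
vector then costs no more copies than testing it.

\head{Remark 2.2}
One estimate gives Born's law for every later measurement.
Let $F$ choose any projection $\Pi$ and measure it on $N'$ further copies.
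We have
$|\langle\psi|\Pi|\psi\rangle-\langle\hat\psi|\Pi|\hat\psi\rangle|
\le\sqrt{s(\hat\psi,\psi)}$.
By Hoeffding's inequality, the branches in which the relative frequency
differs from $\langle\hat\psi|\Pi|\hat\psi\rangle$ by more than
$\sqrt\eps+t$ have weight at most
$e^{-N(\beta-\ell)+o(N)}+2e^{-2N't^2}$.
As in all arguments of this kind, the neglect of branches with small norm is
an additional assumption~\cite{CavesSchack}.
The Theorem concerns the norms themselves and does not depend on it.

\section{Limitation of separable measurement processes}

We return to general $d\ge2$, and bound the worst-case weight from below by
its average over the uniform probability measure $d\psi$ on rays.
This average is
\[
 \int\mathcal{I}_\omega\,d\omega,\qquad
 \mathcal{I}_\omega
 :=\int_{s(\hat\psi_\omega,\psi)>\eps}L_\omega(\psi)\,d\psi .
\]
We often omit the index $\omega$.

\subsection{Weight of a single branch}

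The following lemma is a form of the Bernstein--Walsh inequality for
polynomials (see, e.g., Ref.~\cite{Ransford}).

\head{Lemma 4}
\textit{There is $C=C(d,\eps)>0$ such that, for all large $N$, every record
of every process, and every unit vector $\chi$,}
\[
 \mathcal{I}\ge CN^{-2m}\,L(\chi)\,
 \min\Bigl\{1,\frac{1-\eps}{|\braket{\hat\psi}{\chi}|^2}\Bigr\}^{N}.
\]
\pf
For a unit vector $a$, the function
$\zeta\mapsto\|M^{1/2}(a+\zeta)^{\otimes N}\|^2$ on $a^\perp$ is a sum of
squared moduli of holomorphic polynomials. Hence it is subharmonic.
It equals $L(\psi)/|\braket{a}{\psi}|^{2N}$, where $\psi$ is the normalized
vector $a+\zeta$.

Put $\theta_1=\theta+2/N$.
If the angle between $\chi$ and $\hat\psi$ is at least $\theta_1$, let
$\chi_1=\chi$.
Otherwise, the maximum principle with $a=\hat\psi$ gives a vector $\chi_1$ at
angle $\theta_1$ from $\hat\psi$ such that
$L(\chi_1)\ge L(\chi)\cos^{2N}\theta_1/|\braket{\hat\psi}{\chi}|^{2N}$.

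The ball of angular radius $1/N$ around $\chi_1$ lies in the domain of
integration and has measure $\sin^{2m}(1/N)$.
By the mean value inequality with $a=\chi_1$, the average of $L$ over this
ball is at least $\cos^{2N}(1/N)L(\chi_1)$.
The lemma follows because $\cos^{2N}(1/N)$ and
$(\cos\theta_1/\cos\theta)^{2N}$ are bounded away from zero.
\epf

Fixing $\chi$ and integrating over $\omega$, we recover Hayashi's
result~\cite{Hayashi98} that no process has an exponent above $\beta$.
This settles the right inequality of (\ref{eq:main}) when $d\le1/\eps$.

\subsection{Geometric mean over a sphere}

For a separable process, we refine the record by spectral decomposition so
that $M=\bigotimes_t\ketbra{\phi_t}{\phi_t}$ with unnormalized vectors
$\phi_t$. Then $L(\chi)=\prod_t|\braket{\phi_t}{\chi}|^2$.
We take the geometric mean of Lemma 4 over $\chi$, which preserves this
product form.

Fix a unit vector $\psi_0$, and define two quadratic forms of trace one,
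\[
 Q_0(\phi)=|\braket{\psi_0}{\phi}|^2,\qquad
 Q_1(\phi)=\frac{\|\phi\|^2-Q_0(\phi)}{m}.
\]
Let $\xi$ be uniform on the unit sphere of $\psi_0^\perp$.
Jensen's formula for the phase of $\xi$ gives
\[
 \Gamma_z(\phi):=\exp\Ex\log|\braket{\phi}{\psi_0+z\xi}|^2
 =\exp\Ex\log\max\{Q_0(\phi),\,z^2XQ_1(\phi)\}.
\]
Since $\Ex\log X=\log m-\sum_{i=1}^{m-1}1/i\ge-1$, we have
\begin{equation}
 \Gamma_z\ge Q_0,\qquad \Gamma_z\ge z^2Q_1/e . \label{eq:crude}
\end{equation}
A sharper bound involves
\[
 g(z)=\Ex\bigl[(\log z^2X)_+\bigr],\qquad P(z)=\Pr(z^2X>1).
\]

\head{Lemma 5}
\textit{With $g=g(z)$ and $P=P(z)$, we have
$\Gamma_z\ge e^g[(1-P)Q_0+PQ_1]$ and $e^g(1-P)\le1$.}
\pf
For $Q_0>0$, we have $\Gamma_z=Q_0f(Q_1/Q_0)$, where
$f(t)=\exp g(z\sqrt t)$. We show that $f$ is convex.
For $m=1$, $f(t)=\max(1,z^2t)$.
For $m\ge2$, $f$ is continuously differentiable and equals $1$ for
$t\le1/(mz^2)$. For larger $t$, put $v=1/(mz^2t)$ and $p=(1-v)^{m-1}$.
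Then $tf'=pf$, and
\[
 t^2f''=f\,\bigl[(m-1)v(1-v)^{m-2}-p(1-p)\bigr]\ge0,
\]
because $1-p\le(m-1)v$.
The supporting line at $t=1$ gives $f(t)\ge e^g(1-P+Pt)$.
This proves the first claim, which extends to $Q_0=0$ by continuity.
Setting $t=0$ gives the second.
\epf

The next bound holds whatever the estimate is.

\head{Lemma 6}
\textit{Let $0<\delta<\theta$, $r'=\tan(\theta-\delta)$ and
$\mu=\delta^4/250$. For large $N$, every $\psi_0$ and every record of a
separable process,}
\[
 \mathcal{I}\ge CN^{-2m}(1-\eps)^N
 \prod_{t=1}^N\min\bigl\{\Gamma_{r'}(\phi_t),\,
 Q_0(\phi_t)+\mu Q_1(\phi_t)\bigr\}.
\]
\pf
We apply Lemma 4 to $\chi=(\psi_0+z\xi)/\sqrt{1+z^2}$.

Suppose first that the angle between $\hat\psi$ and $\psi_0$ is at most
$\delta$, and take $z=r'$.
Every ray $\psi_0+\zeta$ with $\zeta\perp\psi_0$ and $\|\zeta\|\le r'$ is
within angle $\theta$ of $\hat\psi$. Hence
\[
 \mathcal{I}\ge CN^{-2m}(1-\eps)^N\prod_t
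 \frac{|\braket{\phi_t}{\psi_0+r'\xi}|^2}
      {|\braket{\hat\psi}{\psi_0+r'\xi}|^2}.
\]
None of these rays is orthogonal to $\hat\psi$. By Jensen's formula, the
geometric mean of the denominator over $\xi$ is therefore
$|\braket{\hat\psi}{\psi_0}|^2\le1$.
Taking the geometric mean, we obtain the bound with the factors
$\Gamma_{r'}(\phi_t)$.

Suppose next that the angle exceeds $\delta$, and take $z=\tan(\delta/3)$.
Then $\chi$ is at angle more than $2\delta/3$ from $\hat\psi$.
The minimum in Lemma 4 is thus at least
$(1-\eps)/\cos^2(2\delta/3)\ge(1-\eps)(1+z^2)^2$.
The geometric mean now gives the factors $(1+z^2)\Gamma_z(\phi_t)$.
By (\ref{eq:crude}),
$(1+z^2)\Gamma_z\ge Q_0+z^4Q_1/e\ge Q_0+\mu Q_1$.
\epf

\subsection{Critical dimension}

Let $\eps>1/d$, which is equivalent to $mr^2>1$.
Take $\delta$ as in Lemma 6, and write $g=g(r')$ and $P=P(r')$.
Let $\alpha$ be the largest number in $(0,1]$ with $\alpha e^gP\le\mu$.
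By (\ref{eq:crude}) and Lemma 5, the positive quadratic form
\[
 Q=(1-\alpha)Q_0+\alpha e^g\bigl[(1-P)Q_0+PQ_1\bigr]
\]
is bounded by both terms of the minimum in Lemma 6.
Completeness of the measurement gives
$\int\prod_tQ(\phi_t)\,d\omega=(\Tr Q)^N$.
Thus every separable exponent satisfies
\begin{equation}
 \beta'\le\beta-\log\Tr Q
 =\beta-\log\bigl[1+\alpha(e^{g(r')}-1)\bigr]. \label{eq:converse}
\end{equation}
For small $\delta$ we have $mr'^2>1$, and hence $g(r')>0$. This proves (ii).

Now let also $\eps\le\eps_0$, so that $m\ge10$, and write $q=q(r)$.
We have $g(r)=\int_1^\infty t^{-1}\Pr(r^2X>t)\,dt$.
By (\ref{eq:tail}) and the convexity of $1/t$,
\[
 \Delta=\frac{G(r)}{1+r^2}\le g(r)\le G(r)\le\log2 .
\]
Choose $\delta^4=500\,q^{m-1}=500P(r)$. Since $(m-1)/4\ge1+m/8$,
\[
 \delta\le5q\,q^{m/8}\le5q\,e^{-1/(8r^2)} .
\]
Hence $\delta/\theta\to0$ as $\eps\to0$, uniformly in $m$.
We have $e^{g(r')}P(r')\le2P(r)=\mu$, so $\alpha=1$.
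Finally, $g'(z)=2P(z)/z$ gives
\[
 g(r)-g(r')\le2q^{m-1}\log\frac r{r'}\le\frac{4\delta}{r}\,q^{m-1}
 \le\frac{20}{r}\,e^{-1/(8r^2)}q^m\le\eps^2q^m=\eps\Delta,
\]
provided that the absolute constant $\eps_0$ is small enough.
Thus (\ref{eq:converse}) yields
$\beta'\le\beta-g(r')\le\beta-(1-\eps)\Delta$.
Since adaptive processes are separable, the proof of (i) is complete.

\head{Remark 3.1}
Some restriction on $\eps$ is needed in (i).
For $d=2$, take the geometric mean of Lemma 4 over all $\chi$.
The squared overlap of $\chi$ with any unit vector is uniform on $[0,1]$, so
each copy contributes the factor $(1-\eps)e^{\eps-1}\|\phi_t\|^2$.
This gives $\beta'\le\beta-(\eps-1+\log2)$ for separable processes.
For a qubit, there is thus a loss as soon as $\eps>1-\log2$, although
$1-\log2<1/d$.

\subsection{Necessity of feedback}

Let the process be fixed, and let $\eps$ be arbitrary. Take
$\delta=\theta/2$.
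By (\ref{eq:crude}), the minimum in Lemma 6 is at least
$\max(Q_0,\mu'Q_1)$, where $\mu'=\min(\mu,r'^2/e)\in(0,1)$.
The integral over the records now factorizes:
\[
 \int\mathcal{I}_\omega\,d\omega\ge CN^{-2m}(1-\eps)^N\prod_tS_t(\psi_0),
 \qquad S_t(\psi_0)=\int\max(Q_0,\mu'Q_1)(\phi_t)\,d\omega_t .
\]
We have $1\le S_t\le2$, and hence $\log S_t\ge(S_t-1)/2$.

Now average over $\psi_0$. The mean of $Q_0(\phi)$ is $\|\phi\|^2/d$, and
$\mu'Q_1(\phi)>Q_0(\phi)$ on a set of positive measure when $\phi\neq0$.
By unitary invariance, the mean of $\max(Q_0,\mu'Q_1)(\phi)$ is
$(1+\mu'')\|\phi\|^2/d$ with a constant $\mu''=\mu''(d,\eps)>0$.
Since $\int\|\phi_t\|^2d\omega_t=d$, each $S_t$ has mean $1+\mu''$.
Therefore some $\psi_0$ satisfies $\sum_t\log S_t(\psi_0)\ge N\mu''/2$.
Every exponent of the fixed class is thus at most $\beta-\mu''/2$, which
proves (iii).

\subsection{Infinite-dimensional case}

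For every $d$ we have
\[
 \Delta(d,\eps)\le\Delta_\infty:=\eps\,e^{-(1-\eps)/\eps},
\]
and $\Delta(d,\eps)\to\Delta_\infty$ as $d\to\infty$.
In a separable infinite-dimensional Hilbert space, we define the exponents
over a set $\mathcal C$ of unit vectors by restricting the supremum in
$\mathcal{E}_N$ to $\mathcal C$.

\head{Corollary}
\textit{Let $\eps\le\eps_0$. Over every compact set $\mathcal C$, the
adaptive exponents are at least $\beta-(1+23\eps)\Delta_\infty$.
No bound larger than $\beta-(1-\eps)\Delta_\infty$ holds for all compact
sets, even for the separable class.}
\pf
Fix $\eps'<\eps$ and $0<\eta<1$, and let $\Pi$ be the projection onto the
first $d$ basis vectors. By compactness,
$t=\sup_{\psi\in\mathcal C}\|(I-\Pi)\psi\|^2$ tends to $0$ as $d\to\infty$.
The statistician measures $\Pi$ on each copy, and feeds the first
$\lfloor(1-\eta)N\rfloor$ copies that pass into the process of Section II
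with tolerance $\eps'$.

Too few copies pass with weight at most $2^Nt^{\eta N}$, which is below
$e^{-N\beta}$ for large $d$.
The state of a passing copy is within angle $\arcsin\sqrt t$ of $\psi$.
For large $d$, an estimate with infidelity at most $\eps'$ from this state
has infidelity at most $\eps$ from $\psi$.
Letting $\eta\to0$ and $\eps'\to\eps$ proves the first claim.
The second follows from (\ref{eq:main}) by taking for $\mathcal C$ the unit
sphere of $\complex^d$ and letting $d\to\infty$.
\epf

\section{Summary}

We studied the norm of the branches in which a statistician misestimates a
state vector, when the copies are measured one at a time.
Feedback on the weights of the POVM cancels the nonlinear part of the
log-density for all nearby states at once.
Combined with repeated testing of the guess, it gives the optimal exponent
\[
 -\log(1-\eps)-(1+O(\eps))\,\eps
 \left(\frac{d\eps-1}{(d-1)\eps}\right)_+^{\,d-1}
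 \qquad(\eps\le\eps_0),
\]
uniformly in $d$. In this range, a collective apparatus improves the exponent
exactly when $d>1/\eps$, and then only by an amount exponentially small in
$1/\eps$.

The constant $\eps_0$ given by our proof is very small, and we have not tried
to optimize it. The result is asymptotic in $N$, and the finite sets used in
Lemma 2 grow exponentially with $d$.
The exponent for large $\eps$ and an efficient implementation remain open.

\end{document}
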